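\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[round]{natbib}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\newcommand{\K}{\mathsf{K}}
\newcommand{\EB}{\mathsf{EB}}
\newcommand{\EO}{\mathsf{EO}}
\newcommand{\EL}{\mathcal{EL}}
\newcommand{\pp}{\mathtt{p}}
\newcommand{\eqv}{\dashv\vdash}
\newcommand{\intr}{\operatorname{int}}
\newcommand{\dn}{\mathord{\downarrow}}

\title{The Logic of Epistemic Frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Holliday and Mandelkern proved their orthologic of `might' and `must' complete for an abstract possibility semantics. They also constructed concrete models, the \emph{epistemic frames}, from arbitrary Boolean algebras, and left open the problem of axiomatizing the stronger logic of these frames. In this paper, we solve the problem. When variables stand for non-modal propositions, it suffices to add six axiom schemas. When variables may stand for arbitrary propositions, the same schemas together with three rules involving a fresh variable are complete. Something like these rules is unavoidable: no system of ordinary axiom and rule schemas with a bounded number of letters is complete for the full language. We also determine the complexity of both logics. The first is complete for alternating exponential time with polynomially many alternations. The second is $\Sigma^0_1$-complete, and if we admit only frames built from sets of possible worlds, it becomes as complex as full second-order logic.
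\end{abstract}

{\small\textbf{Keywords:} epistemic modals, orthologic, possibility semantics, axiomatization, undecidability}

\section{Introduction}

The sentence `It is raining and it might not be' behaves like a contradiction, yet `It might not be raining' does not entail `It is not raining' \citep{Yalcin}. \citet{HM}, henceforth HM, reconcile these facts by giving up distributivity. Their main theorem states that an epistemic orthologic $\EO^+$ is sound and complete with respect to the class of stratified epistemic compatibility frames (HM, Theorem 4.45). They also show how to construct such a frame from a set of worlds, or from any Boolean algebra $B$, by taking possibilities to be pairs $(a,i)$ with $0\neq a\leq i$. Roughly, $a$ fixes what is and what might be the case, and $i$ fixes what must be the case.

These \emph{epistemic frames} are the models that a semanticist is most likely to use. But they validate more than $\EO^+$, so the completeness theorem does not say what they predict. HM ask for an axiomatization of their logic in the style of $\EO^+$ (HM, \S\S~5 and 7 and Appendix A.3). For the language $\EL^*$, whose variables stand for non-modal propositions, they prove decidability. They also note that one obtains a complete system by postulating that each formula is equivalent to a normal form computed from the semantics. Neither result covers the full language $\EL^+$ of $\EO^+$, which has variables for arbitrary propositions as well. To our knowledge, the question has remained open for both languages.

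Our answer has four parts.
\begin{enumerate}
\item Adding six axiom schemas to $\EO^+$ yields a sound and complete logic of epistemic frames in $\EL^*$ (Theorem \ref{CompStar}).
\item Adding three rules with a freshness condition yields a sound and complete logic in all of $\EL^+$ (Theorem \ref{CompPlus}).
\item For $\EL^+$, no finite set of ordinary axiom and rule schemas would do, nor any infinite set with a bounded number of schematic letters (Theorem \ref{NoSchemas}).
\item Consequence in $\EL^*$ is $\mathrm{AEXP}(\mathrm{poly})$-complete. In $\EL^+$, it is $\Sigma^0_1$-complete over all epistemic frames, $\Pi^0_1$-complete over the finite ones, and many-one equivalent to second-order validity over those built from sets of worlds (Theorems \ref{AEXP} and \ref{Degrees}).
\end{enumerate}
All four parts rest on one observation. For non-modal $\beta$, the construction `it might be that $\beta$ and \dots' acts on modal formulas as a \emph{necessity} operator, which quantifies over the ways of discarding worlds where $\beta$ is false.

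We review epistemic frames and make this observation precise in \S~\ref{Frames}. We treat $\EL^*$ in \S~\ref{Star} and $\EL^+$ in \S~\ref{Plus}, and we turn to complexity in \S~\ref{Complexity}. We discuss related work in \S~\ref{Comparisons} and remaining questions in \S~\ref{Conclusion}. Appendix \ref{Pure} shows that undecidability persists when there are no variables for non-modal propositions at all.

\section{Epistemic frames}\label{Frames}

\subsection{Review of the logic and semantics}

\begin{definition}
The language $\EL^+$ is built by $\neg$, $\wedge$, and $\Box$ from $\top$, variables $p\in\mathsf{Prop}$, and \emph{Boolean variables} $\pp\in\mathsf{Bool}$, both sets being countably infinite. Its fragment without $\mathsf{Prop}$ is $\EL^*$, and $\EL^*(P)$ uses only variables from $P\subseteq\mathsf{Bool}$. Its fragment without $\mathsf{Bool}$ is $\EL$. We define $\bot$, $\vee$, and $\Diamond$ by duality, and $\varphi\supset\psi$ as $\neg\varphi\vee\psi$.

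A formula is \emph{Boolean} if it is built by $\neg$ and $\wedge$ from $\top$ and Boolean variables. It is \emph{modal} if it is built by $\neg$ and $\wedge$ from $\top$ and formulas $\Box\varphi$, and \emph{flat} if moreover these $\varphi$ are Boolean. Let $\mathcal B_0$ be the set of Boolean formulas and $\mathcal B_{n+1}$ the closure of $\{\Box\varphi\mid\varphi\in\mathcal B_n\}$ under $\neg$ and $\wedge$.
\end{definition}

Throughout, $\alpha,\beta,\gamma,\delta,\varepsilon$ are Boolean formulas, $\mu,\nu,\xi,\lambda$ are modal formulas, and $\varphi,\psi,\chi$ are arbitrary formulas.

\begin{definition}
The logic $\EO^+$ is the least relation $\vdash$ on $\EL^+$ satisfying the following, numbered as in HM:
\begin{itemize}
\item[1--10.] $\vdash$ is reflexive and transitive; $\varphi\vdash\top$; $\varphi\wedge\psi\vdash\varphi$; $\varphi\wedge\psi\vdash\psi$; $\varphi\eqv\neg\neg\varphi$; $\varphi\wedge\neg\varphi\vdash\psi$; if $\varphi\vdash\psi$ and $\varphi\vdash\chi$, then $\varphi\vdash\psi\wedge\chi$; if $\varphi\vdash\psi$, then $\neg\psi\vdash\neg\varphi$.
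\item[11--13.] If $\varphi\vdash\psi$, then $\Box\varphi\vdash\Box\psi$; $\Box\varphi\wedge\Box\psi\vdash\Box(\varphi\wedge\psi)$; $\varphi\vdash\Box\top$.
\item[14--15.] $\Box\varphi\vdash\varphi$; $\neg\varphi\wedge\Diamond\varphi\vdash\bot$ (Wittgenstein's Law).
\item[16.] $\varphi\wedge(\psi\vee\chi)\vdash(\varphi\wedge\psi)\vee(\varphi\wedge\chi)$ whenever $\varphi,\psi,\chi$ belong to the same $\mathcal B_n$.
\end{itemize}
\end{definition}

Thus $\vee$ is a least upper bound, $\Diamond$ distributes over $\vee$, and Boolean formulas obey classical logic.

\begin{definition}
The \emph{epistemic frame} of a nontrivial Boolean algebra $B$ has as \emph{possibilities} the pairs $(a,i)\in B^2$ with $0\neq a\leq i$. Compatibility and accessibility are given by
\[(a,i)\between(a',i')\text{ iff }a\wedge a'\neq0\text{ and }a\vee a'\leq i\wedge i',\qquad (a,i)R(a',i')\text{ iff }a\leq a'\text{ and }i'\leq i.\]
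For a set $U$ of possibilities, $\neg U$ is the set of those compatible with no member of $U$, and $\Box U$ is the set of those whose $R$-successors all lie in $U$. Call $U$ \emph{regular} if $U=\neg\neg U$.

A \emph{model} assigns a regular set to each $p\in\mathsf{Prop}$ and a set $\{(a,i)\mid a\leq b\}$, for some $b\in B$, to each $\pp\in\mathsf{Bool}$. Interpreting $\top$ as the set of all possibilities and $\wedge$ as intersection gives each formula a regular set $\llbracket\varphi\rrbracket$. We write $(a,i)\Vdash\varphi$ for $(a,i)\in\llbracket\varphi\rrbracket$. A sequent $\varphi\vdash\psi$ \emph{holds} in a model if $\llbracket\varphi\rrbracket\subseteq\llbracket\psi\rrbracket$, and it is \emph{valid} over a class of frames if it holds in all models on those frames.
\end{definition}

Every set of the form $\neg U$ is regular. We use two facts from HM (Theorems 5.7 and 5.11). First, $\EO^+$ is sound for epistemic frames. Second, $(a,i)\Vdash\beta$ iff $a$ lies below the value of $\beta$ in $B$. We write $\beta$ also for that value.

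\subsection{States}

Call a nonzero $c\in B$ a \emph{state}, and write $c\vDash\varphi$ for $(c,c)\Vdash\varphi$. Let $[a,i]=\{c\mid a\leq c\leq i\}$. We will make constant use of three abbreviations:
\[\K_\beta\mu:=\Diamond(\beta\wedge\mu),\qquad @_\delta\mu:=\K_\delta(\Box\delta\supset\mu),\qquad \beta\Rightarrow\varphi:=\neg\Diamond(\Diamond\beta\wedge\neg\varphi).\]

\begin{lemma}\label{States} In any model:
\begin{enumerate}
\item If $(a,i)\Vdash\varphi$ and $j\in[a,i]$, then $(a,j)\Vdash\varphi$. If $(a,c)\Vdash\varphi$ and $(a',c)\Vdash\varphi$, then $(a\vee a',c)\Vdash\varphi$.
\item $(a,i)\Vdash\Box\varphi$ iff $c\vDash\varphi$ for all $c\in[a,i]$.
\item $(a,i)\Vdash\mu$ iff $c\vDash\mu$ for all $c\in[a,i]$, and at states, $\neg$ and $\wedge$ behave classically on modal formulas. Moreover, by choosing the value of $p$ we can make $\Box p$ true at any given set of states and no others.
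\item $c\vDash\Diamond\varphi$ iff $(a,c)\Vdash\varphi$ for some $a$. In particular, $c\vDash\Diamond\beta$ iff $c\wedge\beta\neq0$.
\item $c\vDash\K_\beta\mu$ iff $c\wedge\beta\neq0$ and $d\vDash\mu$ for all $d\in[c\wedge\beta,c]$.
\item $c\vDash@_\delta\mu$ iff $c\wedge\delta\neq0$ and $c\wedge\delta\vDash\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
By regularity, a possibility $x$ makes $\varphi$ true as soon as everything compatible with $x$ is compatible with a member of $\llbracket\varphi\rrbracket$. Part 1 follows at once.

For part 2, left to right holds because $(a,i)R(c,c)$ for $c\in[a,i]$. Conversely, if $(a,i)R(a',i')\between(a'',i'')$, then $c=a'\vee a''$ lies in $[a,i]$ and $(c,c)\between(a'',i'')$. So $(a',i')\Vdash\varphi$ by regularity.

For part 3, given a set $X$ of states, let $X^\sharp=\{(a,i)\mid[a,i]\subseteq X\}$. The intervals of compatible possibilities overlap, and $(a,i)\between(c,c)$ for $c\in[a,i]$. Hence $\sharp$ sends complement to $\neg$, so each $X^\sharp$ is regular. Clearly $\sharp$ preserves intersections. Now apply part 2.

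For part 4, $c\vDash\Diamond\varphi$ iff $(c,c)\nVdash\neg\varphi$ by parts 2 and 3, iff $(a,i)\Vdash\varphi$ for some $a\leq c\leq i$. By part 1, we may take $i=c$. Part 5 follows from parts 3 and 4, as $a=c\wedge\beta$ is the best possible witness. For part 6, the only member of $[c\wedge\delta,c]$ at which $\Box\delta$ is true is $c\wedge\delta$.
\end{proof}

\section{Non-modal variables}\label{Star}

\subsection{Six principles}

\begin{definition}
The logic $\EB$ extends $\EO^+$ with the following, for Boolean $\alpha,\beta$, modal $\mu,\nu,\xi$, and arbitrary $\varphi$:
\begin{center}
\begin{tabular}{ll}
17. $\mu\vdash\Box\mu$; & 20. $\Diamond(\beta\wedge\mu)\vdash(\beta\wedge\mu)\vee\Box\neg\beta$;\\
18. $\mu\wedge(\nu\vee\xi)\vdash(\mu\wedge\nu)\vee(\mu\wedge\xi)$;\quad & 21. $\Diamond(\beta\wedge\mu)\wedge\Diamond(\beta\wedge\nu)\vdash\Diamond(\beta\wedge\mu\wedge\nu)$;\\
19. $\varphi\vdash(\varphi\wedge\Diamond\beta)\vee(\varphi\wedge\neg\beta)$; & 22. $\Diamond\alpha\wedge\Box\beta\vdash\Diamond(\alpha\wedge\Box\beta)$.
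\end{tabular}
\end{center}
\end{definition}

Principle 17 is $\mathsf{S5}$, and it gives $\Diamond\mu\eqv\mu$. By 18, we may reason classically with modal formulas, and we do so without comment. The most distinctive principle is 19. One cannot carry a side assumption through the case distinction `it is raining or it is not', since the assumption might be `it might be raining'. Principle 19 says that one can carry any assumption through the distinction `it might be raining or it is not raining'. Principles 20--22 govern $\K_\beta$.

\begin{example}
HM observe that epistemic frames validate \emph{inheritance}, $\alpha\wedge\Diamond\beta\vdash\Diamond(\alpha\wedge\beta)$. To derive it, apply 19 to $\alpha\wedge\Diamond\beta$ and the Boolean formula $\alpha\wedge\beta$. The first disjunct entails the conclusion. The second entails $\neg\beta\wedge\Diamond\beta$ and hence $\bot$.
\end{example}

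\begin{proposition}\label{Sound}
Principles 17--22 hold in every model, for all formulas of $\EL^+$.
\end{proposition}

\begin{proof}
Principles 17, 18, 21, and 22 involve only modal formulas on either side, and they can be checked at states using Lemma \ref{States}. For 19, each $(a,i)$ has $a\wedge\beta\neq0$ or $a\leq\neg\beta$, so it makes $\Diamond\beta$ or $\neg\beta$ true. For 20, we check the contrapositive. Suppose $(a,i)\Vdash\Diamond\beta$ and $(a,i)\nVdash\neg\K_\beta\mu$. Then $a\wedge\beta\neq0$, and $c\vDash\K_\beta\mu$ for some $c\in[a,i]$. So $(c\wedge\beta,c)$ makes $\beta\wedge\mu$ true and is compatible with $(a,i)$. Hence $(a,i)\nVdash\neg(\beta\wedge\mu)$.
\end{proof}

\begin{lemma}\label{Derived} In $\EB$, $\K_\beta\mu$ is monotone in $\beta$ and in $\mu$, it entails $\Diamond\beta$, and:
\begin{enumerate}
\item $\Box\gamma\wedge\K_\beta\mu\vdash\K_{\beta\wedge\gamma}(\mu\wedge\Box\gamma)$;
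\item $\K_\beta\mu\vdash\K_\beta\K_\beta\mu$;
\item $\K_\beta\Diamond\neg\beta\vdash\bot$;
\item $\Diamond\beta\wedge\neg(\beta\wedge\mu)\vdash\neg\K_\beta\mu$;
\item $\beta\wedge(\beta\Rightarrow\varphi)\vdash\varphi$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claims hold because $\Diamond$ is monotone. Part 1 follows from 22, 21, and $\Box\gamma\vdash\gamma$. Part 2 follows from $\beta\wedge\mu\vdash\beta\wedge\Diamond(\beta\wedge\mu)$, and part 3 from Wittgenstein's Law. Part 4 is the contrapositive of 20. Finally, 19 gives $\neg\varphi\vdash\Diamond(\Diamond\beta\wedge\neg\varphi)\vee\neg\beta$, whose contrapositive is part 5.
\end{proof}

\subsection{Completeness}

Fix a finite $P\subseteq\mathsf{Bool}$. In this subsection, all formulas are from $\EL^*(P)$. Let $W_P$ be the set of state descriptions over $P$, i.e., conjunctions containing exactly one literal for each variable. We identify a subset of $W_P$ with its disjunction, and a Boolean formula with the set of state descriptions entailing it. Let $\mathcal M_P$ be the model on the epistemic frame of $\wp(W_P)$ in which each variable denotes that set. For nonempty $A,C\subseteq W_P$, let
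\[t_A:=A\wedge\bigwedge_{w\in A}\Diamond w,\qquad s_C:=\Box C\wedge\bigwedge_{w\in C}\Diamond w.\]
Since $\Diamond$ distributes over $\vee$ and $\top\vdash\Diamond\top$, each flat formula is provably equivalent to a disjunction of formulas $s_C$. In $\mathcal M_P$, the formula $s_C$ is true at the state $C$ and no other. So a sequent between flat formulas is derivable iff it holds in $\mathcal M_P$.

\begin{lemma}\label{Flat}
If $\mu$ is flat, then $\K_\beta\mu$ is equivalent in $\EB$ to a flat formula.
\end{lemma}

\begin{proof}
Write $\mu$ as a conjunction of formulas $\neg s_D$. By 21, it suffices to treat $\mu=\neg s_D$, the empty conjunction giving $\Diamond\beta$. We show that each $s_C$ proves or refutes $\K_\beta\neg s_D$. The latter is then equivalent to the disjunction of those $s_C$ that prove it.

If $C\cap\beta=\varnothing$, then $s_C\vdash\neg\Diamond\beta\vdash\neg\K_\beta\neg s_D$. Otherwise $s_C\vdash\Diamond\beta$, and there are three cases.

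If there is a $w\in D\setminus C$, then $s_C\vdash\Diamond\beta\wedge\Box\neg w\vdash\K_\beta\Box\neg w\vdash\K_\beta\neg s_D$ by 22.

If there is a $w\in(C\cap\beta)\setminus D$, then $s_C\vdash\Diamond w\vdash\K_\beta\Diamond w\vdash\K_\beta\neg s_D$, since $w\vdash\beta\wedge\Diamond w$.

In the remaining case, $C\cap\beta\subseteq D\subseteq C$. Then $s_C\wedge\K_\beta\neg s_D\vdash\K_D\neg s_D$ by Lemma \ref{Derived}.1, and $s_C\vdash\K_D\Diamond w$ for each $w\in D$. So by 21 and Lemma \ref{Derived}.3,
\[s_C\wedge\K_\beta\neg s_D\vdash\K_D\Big(\neg s_D\wedge\bigwedge_{w\in D}\Diamond w\Big)\vdash\K_D\Diamond\neg D\vdash\bot.\qedhere\]
\end{proof}

\begin{lemma}\label{Normal}
For every $\varphi$, the following hold in $\EB$:
\begin{enumerate}
\item $\varphi\eqv\bigvee_A(t_A\wedge\varphi)$, where $A$ ranges over the nonempty subsets of $W_P$;
\item for each such $A$, there is a flat $\varphi_A$ with $t_A\wedge\varphi\eqv t_A\wedge\varphi_A$.
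\end{enumerate}
\end{lemma}

\begin{proof}
For part 1, apply 19 with each $w\in W_P$ in turn. This splits $\varphi$ into the disjuncts $\varphi\wedge\bigwedge_{w\in A}\Diamond w\wedge\bigwedge_{w\notin A}\neg w$ for $A\subseteq W_P$, and $\bigwedge_{w\notin A}\neg w$ is equivalent to $A$.

For part 2, call a formula \emph{normal} if it is equivalent to a disjunction of formulas $\beta\wedge\mu$ with $\mu$ flat. We first prove part 2 for the negation of a normal formula, which is a conjunction of formulas $\neg(\beta\wedge\mu)$. If $A\cap\beta=\varnothing$, then $t_A\vdash\neg(\beta\wedge\mu)$. Otherwise $t_A\vdash\Diamond\beta$, so by Lemma \ref{Derived}.4 and $\beta\wedge\mu\vdash\K_\beta\mu$,
\[t_A\wedge\neg(\beta\wedge\mu)\eqv t_A\wedge\neg\K_\beta\mu.\]
By Lemma \ref{Flat}, we may replace $\K_\beta\mu$ by a flat formula, as required.

Together with part 1, this shows that normal formulas are closed under $\neg$. They include $\top$ and the variables, they are closed under $\vee$, and they are closed under $\Diamond$ by Lemma \ref{Flat}. So every formula is normal. Hence every $\varphi$ is equivalent to the negation of a normal formula, namely $\neg\varphi$.
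\end{proof}

\begin{theorem}\label{CompStar}
For $\varphi,\psi\in\EL^*(P)$, the following are equivalent: $\varphi\vdash\psi$ is derivable in $\EB$; it is valid over all epistemic frames; it holds in $\mathcal M_P$.
\end{theorem}

\begin{proof}
Given Proposition \ref{Sound}, we need only derive $\varphi\vdash\psi$ on the assumption that it holds in $\mathcal M_P$. Fix $A$. By Lemma \ref{Normal}.2 and soundness, $t_A\wedge\varphi_A\vdash\psi_A$ holds in $\mathcal M_P$. Since $\psi_A$ is modal, so does $\Diamond(t_A\wedge\varphi_A)\vdash\psi_A$. By Lemma \ref{Flat}, both sides of this sequent are equivalent to flat formulas, so it is derivable. Hence $t_A\wedge\varphi\vdash t_A\wedge\varphi_A\vdash t_A\wedge\psi_A\vdash\psi$. Now apply Lemma \ref{Normal}.1.
\end{proof}

\section{Adding arbitrary propositions}\label{Plus}

\subsection{Rules, soundness and completeness}

With variables from $\mathsf{Prop}$, a formula can depend on elements of $B$ that none of its Boolean subformulas name. We therefore add rules that introduce names for them.

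\begin{definition}
The logic $\EB^+$ extends $\EB$ with the following rules, where $\pp$ is a Boolean variable not occurring in the conclusion:
\begin{itemize}
\item[23.] if $\pp\wedge(\pp\Rightarrow\varphi)\vdash\psi$, then $\varphi\vdash\psi$;
\item[24.] if $@_\delta\Diamond(\pp\wedge(\pp\Rightarrow\varphi))\vdash\nu$, then $@_\delta\Diamond\varphi\vdash\nu$;
\item[25.] if $@_{\beta\vee\pp}\,\mu\vdash\nu$, then $\Diamond\beta\wedge\neg\K_\beta\neg\mu\vdash\nu$.
\end{itemize}
\end{definition}

Rules 23 and 24 name the first component of a possibility, and rule 25 names a state.

\begin{proposition}\label{SoundPlus}
Rules 23--25 preserve validity over any epistemic frame.
\end{proposition}

\begin{proof}
If $(a,i)\Vdash\varphi$ and $\pp$ denotes $a$, then $(a,i)\Vdash\pp\wedge(\pp\Rightarrow\varphi)$. For otherwise, by Lemma \ref{States}, there are $c\in[a,i]$ and $(a',c)\Vdash\neg\varphi$ with $a'\wedge a\neq0$, and this possibility is compatible with $(a,i)$. So a counterexample to the conclusion of 23 becomes a counterexample to its premise once we reinterpret $\pp$.

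Rules 24 and 25 can be checked at states. If $c\vDash@_\delta\Diamond\varphi$, then $(a,c\wedge\delta)\Vdash\varphi$ for some $a$; let $\pp$ denote $a$. If $c\vDash\Diamond\beta\wedge\neg\K_\beta\neg\mu$, then $d\vDash\mu$ for some $d\in[c\wedge\beta,c]$; let $\pp$ denote $d$.
\end{proof}

For the rest of this subsection, $\vdash$ is $\EB^+$. Modulo $\eqv$, the modal formulas form a Boolean algebra, so we may speak of filters and ultrafilters of modal formulas. If $\lambda$ has the form of the left side of the conclusion of 24 or 25, let $\lambda(\pp)$ be the corresponding left side of the premise. Call an ultrafilter $\Gamma$ \emph{witnessed} if for each such $\lambda\in\Gamma$, some $\lambda(\pp)$ is in $\Gamma$.

\begin{lemma}\label{Lindenbaum}
Every modal $\xi$ with $\xi\nvdash\bot$ belongs to a witnessed ultrafilter.
\end{lemma}

\begin{proof}
Enumerate the relevant formulas as $\lambda_0,\lambda_1,\dots$, and let $\xi_0=\xi$. If $\xi_n\wedge\lambda_n\vdash\bot$, let $\xi_{n+1}=\xi_n$. Otherwise let $\xi_{n+1}=\xi_n\wedge\lambda_n\wedge\lambda_n(\pp)$ with $\pp$ fresh. This is consistent, since $\lambda_n(\pp)\vdash\neg(\xi_n\wedge\lambda_n)$ would give $\lambda_n\vdash\neg(\xi_n\wedge\lambda_n)$ by 24 or 25. Any ultrafilter containing all the $\xi_n$ is witnessed.
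\end{proof}

Fix a witnessed $\Gamma$. The set $\{\beta\mid\Box\beta\in\Gamma\}$ is a proper filter of Boolean formulas. Let $B$ be the quotient Boolean algebra. We let a Boolean formula stand for its class in $B$ when no confusion can result; thus $\beta\neq0$ iff $\Diamond\beta\in\Gamma$. For $\delta\neq0$, define
\[\Gamma_\delta=\{\mu\mid @_\delta\mu\in\Gamma\}.\]
The next lemma says that these sets behave like the theories of states.

\begin{lemma}\label{Types}
For $\delta\neq0$:
\begin{enumerate}
\item $\Gamma_\delta$ is an ultrafilter that depends only on the class of $\delta$, and $\Gamma_\top=\Gamma$;
\item $\Diamond\beta\in\Gamma_\delta$ iff $\delta\wedge\beta\neq0$;
\item $\K_\beta\mu\in\Gamma_\delta$ iff $\delta\wedge\beta\neq0$ and $\mu\in\Gamma_\varepsilon$ for all $\varepsilon\in[\delta\wedge\beta,\delta]$.
\end{enumerate}
\end{lemma}

\begin{proof}
By 21 and $\Diamond\delta\in\Gamma$, the set $\Gamma_\delta$ is a filter, and it is proper by Lemma \ref{Derived}.3. Applying Lemma \ref{Derived}.1 with $\gamma=(\delta\supset\delta')\wedge(\delta'\supset\delta)$ gives $\Box\gamma\wedge@_\delta\mu\vdash@_{\delta'}\mu$, so $\Gamma_\delta$ depends only on the class of $\delta$. Also $@_\top\mu\eqv\mu$.

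For part 2, if $\delta\wedge\beta\neq0$, then $\Diamond\beta\in\Gamma_\delta$, since $\Diamond(\delta\wedge\beta)\vdash\K_\delta\Diamond\beta$. If $\delta\wedge\beta=0$, then $\K_\delta\Box\neg(\delta\wedge\beta)\in\Gamma$ by 22. Since $\Box\neg(\delta\wedge\beta)\vdash\Box\delta\supset\Box\neg\beta$, we get $\Box\neg\beta\in\Gamma_\delta$.

Next, the witnesses for rule 25 give:
\begin{equation}\label{W}
\text{if }\beta\neq0\text{ and }\K_\beta\mu\notin\Gamma,\text{ then }\neg\mu\in\Gamma_\varepsilon\text{ for some }\varepsilon\geq\beta.
\end{equation}
So if $\mu\notin\Gamma_\delta$, then $\Box\delta\wedge\neg\mu\in\Gamma_\varepsilon$ for some $\varepsilon\geq\delta$. By part 2, $\varepsilon\wedge\neg\delta=0$, so $\varepsilon=\delta$ and $\neg\mu\in\Gamma_\delta$. This completes part 1.

For part 3, note that $\Box\delta\in\Gamma_\delta$, and that by Lemma \ref{Derived}.2 and monotonicity,
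\begin{equation}\label{T}
\text{if }\varepsilon\vdash\delta\text{ and }\K_\varepsilon\nu\in\Gamma,\text{ then }\K_\varepsilon\nu\in\Gamma_\delta.
\end{equation}
Assume the right side of part 3. For each $\varepsilon\geq\delta\wedge\beta$, either $\varepsilon\leq\delta$ or $\Diamond\neg\delta\in\Gamma_\varepsilon$, so in both cases $\Box\delta\supset\mu\in\Gamma_\varepsilon$. By (\ref{W}), $\K_{\delta\wedge\beta}(\Box\delta\supset\mu)$ is in $\Gamma$, and by (\ref{T}) it is in $\Gamma_\delta$. With $\Box\delta$, it yields $\K_\beta\mu\in\Gamma_\delta$ by Lemma \ref{Derived}.1.

Conversely, assume $\K_\beta\mu\in\Gamma_\delta$. Then $\delta\wedge\beta\neq0$ by part 2. Let $\varepsilon\in[\delta\wedge\beta,\delta]$. Replacing the formula $\varepsilon$ by $(\varepsilon\vee\beta)\wedge\delta$, which has the same class, we may assume $\delta\wedge\beta\vdash\varepsilon\vdash\delta$. Then $\K_\varepsilon\mu\in\Gamma_\delta$ by Lemma \ref{Derived}.1. If $\neg\mu\in\Gamma_\varepsilon$, then also $\K_\varepsilon(\Box\varepsilon\supset\neg\mu)\in\Gamma_\delta$ by (\ref{T}). Then 21 gives $\K_\varepsilon\Diamond\neg\varepsilon\in\Gamma_\delta$, contradicting Lemma \ref{Derived}.3. So $\mu\in\Gamma_\varepsilon$.
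\end{proof}

We now define a set $h(\varphi)$ of possibilities in the epistemic frame of $B$:
\[(a,i)\in h(\varphi)\text{ iff there are }\beta,\mu\text{ with }\beta\wedge\mu\vdash\varphi,\ a\leq\beta,\text{ and }\mu\in\Gamma_d\text{ for all }d\in[a,i].\]

\begin{lemma}\label{Exists}
If $\Diamond(\Diamond\alpha\wedge\varphi)\in\Gamma_d$, then $(a',d)\in h(\varphi)$ for some $a'$ with $a'\wedge\alpha\neq0$.
\end{lemma}

\begin{proof}
The witnesses for rule 24 and Lemma \ref{Derived}.5 provide $\beta,\mu$ with $\beta\wedge\mu\vdash\Diamond\alpha\wedge\varphi$ and $\K_\beta\mu\in\Gamma_d$. Let $a'=d\wedge\beta$. By Lemma \ref{Types}.3, $(a',d)\in h(\varphi)$. Moreover $\K_\beta\mu\vdash\K_\beta\Diamond\alpha$, so $\Diamond\alpha\in\Gamma_{a'}$, and hence $a'\wedge\alpha\neq0$.
\end{proof}

\begin{lemma}\label{Truth}
There is a model on the epistemic frame of $B$ in which $\llbracket\varphi\rrbracket=h(\varphi)$ for all $\varphi$.
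\end{lemma}

\begin{proof}
Clearly $h(\top)$ contains every possibility, and $h(\varphi\wedge\psi)=h(\varphi)\cap h(\psi)$.

Next we show $h(\neg\varphi)=\neg h(\varphi)$. Suppose for contradiction that $(a,i)\in h(\neg\varphi)$ via $\beta,\mu$, that $(a',i')\in h(\varphi)$ via $\beta',\mu'$, and that the two are compatible. Let $d=a\vee a'$. Every state in $[d\wedge\beta,d]$ lies in $[a,i]$ and so overlaps $\beta'$. Hence $\K_\beta(\mu\wedge\Diamond\beta')\in\Gamma_d$ by Lemma \ref{Types}. Likewise $\K_{\beta'}\mu'\in\Gamma_d$. But $\beta\wedge\mu\vdash\neg(\beta'\wedge\mu')$, so Lemma \ref{Derived}.4 gives $\beta\wedge\mu\wedge\Diamond\beta'\vdash\neg\K_{\beta'}\mu'$. By 17, $\K_\beta(\mu\wedge\Diamond\beta')\vdash\neg\K_{\beta'}\mu'$, a contradiction.

Conversely, suppose $(a,i)\in\neg h(\varphi)$, and let $\alpha$ represent $a$. If $d\in[a,i]$ and $a'\wedge a\neq0$, then a possibility $(a',d)$ is compatible with $(a,i)$. So by Lemma \ref{Exists}, $\alpha\Rightarrow\neg\varphi$ belongs to $\Gamma_d$ for all $d\in[a,i]$. By Lemma \ref{Derived}.5, $(a,i)\in h(\neg\varphi)$.

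It follows that $h(\varphi)=\neg h(\neg\varphi)$ is regular. Also $h(\pp)=\{(a,i)\mid a\leq\pp\}$. Here $\supseteq$ is immediate, and if $a\not\leq\pp$, then $(a,i)$ is compatible with $(a\wedge\neg\pp,i)\in h(\neg\pp)$. So the restriction of $h$ to variables is a model.

It remains to show $h(\Box\varphi)=\Box h(\varphi)$. First, $(a,i)\in h(\nu)$ iff $\nu\in\Gamma_d$ for all $d\in[a,i]$. Right to left is immediate. If $(a,i)\in h(\nu)$ via $\beta,\mu$ and $d\in[a,i]$, then $\K_\beta\mu\in\Gamma_d$, and $\K_\beta\mu\vdash\Diamond\nu\vdash\nu$. Second, $\Box\varphi\in\Gamma_d$ iff $(d,d)\in h(\varphi)$. Left to right follows from $\Box\varphi\vdash\varphi$. If $\Diamond\neg\varphi\in\Gamma_d$, then Lemma \ref{Exists} with $\alpha=\top$ gives a member of $h(\neg\varphi)$ compatible with $(d,d)$, so $(d,d)\notin h(\varphi)$. These two facts and Lemma \ref{States}.2, whose proof applies to any regular set, give the claim.
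\end{proof}

\begin{theorem}\label{CompPlus}
For $\varphi,\psi\in\EL^+$, the sequent $\varphi\vdash\psi$ is derivable in $\EB^+$ iff it is valid over all epistemic frames.
\end{theorem}

\begin{proof}
Soundness is given by Propositions \ref{Sound} and \ref{SoundPlus}. Suppose $\varphi\nvdash\psi$, and let $\chi=\pp\wedge(\pp\Rightarrow\varphi)$ with $\pp$ fresh. By 23, $\chi\nvdash\psi$. Then $\Diamond\chi\wedge\neg(\pp\Rightarrow\psi)$ is consistent, since otherwise $\chi\vdash\pp\wedge(\pp\Rightarrow\psi)\vdash\psi$. Let $\Gamma$ be a witnessed ultrafilter containing this formula. By Lemmas \ref{Types}.3 and \ref{Derived}.5, $(\pp,1)\in h(\varphi)$. By Lemma \ref{Exists}, $(\pp,1)$ is compatible with a member of $h(\neg\psi)$, so it is not in $h(\psi)$. Now apply Lemma \ref{Truth}.
\end{proof}

\subsection{Schemas are not enough}

A \emph{schema} consists of finitely many premises, possibly none, and a conclusion, all of them sequents built from $\top$ and schematic letters. Each letter ranges over all formulas, over the modal formulas, or over one of the sets $\mathcal B_n$. Principles 1--22 are schemas with at most three letters each, where 16 counts as one schema for each $n$. Rules 23--25 are not schemas, because of the freshness condition.

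\begin{theorem}\label{NoSchemas}
Let $\mathbf C$ be a class of epistemic frames that includes the finite ones, and let $k\geq1$. No set of schemas with at most $k$ letters each derives exactly the sequents of $\EL^+$ that are valid over $\mathbf C$.
\end{theorem}

We will build a structure that refutes a valid sequent, although any $k$ of its propositions behave as they would in an epistemic frame. The combinatorial core concerns the ``Chinese lantern'' posets of \citet{MSS}.

\begin{definition}
A \emph{reduction} between posets with least elements is a surjection $\pi$ such that $\pi[\dn u]=\dn\pi(u)$ for all $u$, and $\pi(u)=0$ only if $u=0$. For $t\geq2$ and $n\geq1$, the poset $F_{t,n}$ has levels $0,\dots,2t$, with $u<v$ iff $u$ is on a lower level than $v$. Levels $0$ and $2t$ have one element each, level $2t-1$ has $n$ elements, and every other level has two.
\end{definition}

\begin{lemma}\label{Lantern}\hfill
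\begin{enumerate}
\item If $n\leq2t$, then the powerset of a set of size $2t$ has a reduction to $F_{t,n}$.
\item If $n\geq2^{2^{2t}}$, then no Boolean algebra has a reduction to $F_{t,n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For part 1, view the members of the powerset as pairs $(X,Y)$ of subsets of $\{1,\dots,t\}$. The \emph{type} of a pair is $(r,e,f)$, where $r=|X\cap Y|$ and the bits $e$ and $f$ record whether $X\setminus Y$ and $Y\setminus X$ are nonempty. Its \emph{level} is $2r+e+f$. Only the bottom has level $0$, only the top has level $2t$, and the pairs of level $2t-1$ are the $2t$ coatoms. Map each pair to the corresponding level of $F_{t,n}$. On level $2t-1$, use any surjection. On the two-element levels, use the bit $e$, which together with the level determines the type.

Deleting a point either lowers the level or preserves the type, and from a coatom it always lowers the level. So the map is monotone. Moreover, deletions lead
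\begin{itemize}
\item from type $(r,0,0)$, for $r\geq1$, to both $(r-1,0,1)$ and $(r-1,1,0)$;
\item from type $(r,1,1)$ to both $(r,0,1)$ and $(r,1,0)$;
\item from type $(r,1,0)$ or $(r,0,1)$, for $r\geq1$, to both $(r,0,0)$ and $(r-1,1,1)$.
\end{itemize}
So each pair of level $\ell\geq2$ lies above pairs of both types of level $\ell-1$, and the map is a reduction.

For part 2, suppose $\pi$ is such a reduction. We claim that if $\pi(c)$ has level $\ell\geq1$, then there are at most $2^{\ell-1}$ nonzero elements below $c$ such that every $d\leq c$ overlapping all of them has $\pi(d)=\pi(c)$. For $\ell=1$, take $c$ itself. For $\ell>1$, choose $c_1,c_2\leq c$ with distinct images on level $\ell-1$, and take the elements provided for both. If $d\leq c$ overlaps all of these, then $\pi(d\wedge c_j)=\pi(c_j)$ for $j=1,2$. So $\pi(d)$ has level at least $\ell$, and hence $\pi(d)=\pi(c)$.

Let $x_1,\dots,x_N$, with $N\leq2^{2t-1}$, be the elements provided for $c=1$. Choose nonzero $y_j\leq x_j$ so as to minimize the sum, over all $J\subseteq\{1,\dots,N\}$, of the level of $\pi(y_J)$, where $y_J=\bigvee_{j\in J}y_j$. Let $y$ be the join of all the $y_j$. Then $\pi(y)$ is the top of $F_{t,n}$. Given $d\leq y$, let $J=\{j\mid d\wedge y_j\neq0\}$. Replacing $y_j$ by $d\wedge y_j$ for $j\in J$ increases no term of the sum, and it turns $y_J$ into $d$. By minimality, $\pi(d)$ and $\pi(y_J)$ have the same level, and since $d\leq y_J$, they are equal. Thus $F_{t,n}=\pi[\dn y]$ has at most $2^N<n$ elements, a contradiction.
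\end{proof}

To turn posets into models, it helps to represent possibilities as sets of points.

\begin{definition}
A \emph{block space} is a finite set $X$ with a family of nonempty subsets, called \emph{blocks}, some of which are called \emph{states} and partition $X$. Let $\intr Y$ be the union of the blocks included in $Y$, and put
\[\neg Y=\intr(X\setminus Y),\qquad Y\wedge Y'=\intr(Y\cap Y'),\qquad \Box Y=\text{the union of the states included in }Y.\]
Call $Y$ \emph{regular} if $Y=\neg\neg Y$. A \emph{morphism} is a surjection $g$ between block spaces that maps each state onto a state and each block onto a union of blocks, and such that whenever $g(x)$ lies in a block $b'$, some block $b\ni x$ has $g[b]\subseteq b'$.
\end{definition}

Say that two blocks are compatible if they intersect. Then $\bigcup\neg U=\neg\bigcup U$ for every set $U$ of blocks, and a regular $U$ consists of all blocks included in $\bigcup U$. So $U\mapsto\bigcup U$ is an isomorphism, for $\neg$ and $\wedge$, from the regular sets of blocks onto the regular subsets of $X$. Unions of states are regular, $\neg$ and $\wedge$ are classical on them, and $\Diamond Y$ is the union of the states meeting $Y$. Hence we can interpret formulas as regular subsets of $X$.

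The epistemic frame of a finite $\wp(W)$ is a special case. Its points are the pairs $(w,C)$ with $w\in C\subseteq W$. The possibility $(A,I)$ is the block $A\times[A,I]$, and the states are the blocks of the possibilities $(C,C)$. Two possibilities are compatible iff their blocks intersect, and the two definitions of $\Box$ agree by Lemma \ref{States}.2.

If $g$ is a morphism, then $g^{-1}$ is injective and commutes with complement, intersection, $\intr$, and $\Box$. So it commutes with all the connectives, and $Y$ is regular iff $g^{-1}[Y]$ is.

\begin{definition}
For a finite poset $F$ with least element $0$, the block space $G(F)$ has points $(+,u)$ for $u\in F$, points $(-,u)$ for $u\neq0$, and one more point $z$. Its states are $\{z\}$ and, for each $u\in F$, the set $S_u$ of points with second coordinate $u$. Its further blocks are
\[D_u=\{(+,v)\mid v\leq u\}\quad\text{and, for $u\neq0$,}\quad E_u=\{(-,u),z\}.\]
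Let $X^+$ be the set of points $(+,u)$. It is regular, as both it and its complement are unions of blocks.
\end{definition}

\begin{lemma}\label{Morphisms}\hfill
\begin{enumerate}
\item A reduction $\pi\colon F\to F'$ induces a morphism $G(F)\to G(F')$ by $(\pm,u)\mapsto(\pm,\pi(u))$ and $z\mapsto z$.
\item If $W$ is finite and $\varnothing\neq Z\subseteq W$, then there is a morphism from the epistemic frame of $\wp(W)$ to $G(\wp(W\setminus Z))$ under which the preimage of $X^+$ is $\{(w,C)\mid w\in Z\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For part 1, the map sends $S_u$, $D_u$, and $E_u$ onto $S_{\pi(u)}$, $D_{\pi(u)}$, and $E_{\pi(u)}$. Suppose the image of $x$ lies in $b'$. If $b'$ is a state or $x=z$, take $b$ to be the state of $x$. Otherwise take $b=D_u$ if $x=(+,u)$, and $b=E_u$ if $x=(-,u)$.

For part 2, send $(w,C)$ to $z$ if $C\cap Z=\varnothing$. Otherwise send it to $(+,C\setminus Z)$ or $(-,C\setminus Z)$ according as $w\in Z$ or not. States go onto states. The image of the block of $(A,I)$ is $D_{I\setminus Z}$ if $A\subseteq Z$. It is a union of $\{z\}$ and blocks $E_u$ if $A\cap Z=\varnothing$, and it is a union of states otherwise. If the image of $(w,C)$ lies in $b'$, take for $b$ the block of $(C\cap Z,C)$, of $(C\setminus Z,C)$, or of $(C,C)$, according as $b'$ is some $D_u$, some $E_u$, or a state.
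\end{proof}

\begin{proof}[Proof of Theorem \ref{NoSchemas}]
Let $t=4^k$, $n=2^{2^{2t}}$, and $F=F_{t,n}$. For $u\in F$, let $\xi_u=\Box p_u$, using distinct variables $p_u$. In the manner of \citet{Fine}, let $\chi$ be the modal formula saying that exactly one $\xi_u$ is true, that $\xi_0$ is true iff $\Box\pp$ is, and that for each $u$,
\[\xi_u\supset\Big(\K_\pp\bigvee_{v\leq u}\xi_v\ \wedge\bigwedge_{v\leq u}\neg\K_\pp\neg\xi_v\Big).\]
Where $1$ is the top of $F$, the sequent
\begin{equation}\label{Jankov}
\xi_1\wedge\K_\pp\chi\vdash\bot
\end{equation}
is valid over all epistemic frames. For suppose its left side is true at a state $c$. Sending each $d\in[c\wedge\pp,c]$ to the $u$ with $d\vDash\xi_u$ then gives a reduction to $F$, by Lemma \ref{States}.5. But this interval is a Boolean algebra, contradicting Lemma \ref{Lantern}.2.

Let $\mathcal N$ be $G(F)$ with each $p_u$ interpreted as $S_u$, every other member of $\mathsf{Prop}$ as $\varnothing$, and every Boolean variable as $X^+$. The blocks included in $X^+$ are the $D_u$. So $\K_\pp\mu$ is true at $S_u$ iff $\mu$ is true at $S_v$ for all $v\leq u$. Also, $\Box\pp$ is true only at $S_0$. Hence (\ref{Jankov}) fails in $\mathcal N$.

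Now suppose some set of schemas with at most $k$ letters each derives exactly the sequents valid over $\mathbf C$. We show that every instance of these schemas preserves the property of holding in $\mathcal N$. This contradicts the derivability of (\ref{Jankov}).

Take an instance whose premises hold in $\mathcal N$, and let $Y_1,\dots,Y_k$ be the values of the formulas replacing its letters. Identify elements $u,v$ on level $2t-1$ of $F$ if each $Y_l$ treats $(+,u)$ and $(+,v)$ alike and treats $(-,u)$ and $(-,v)$ alike. This leaves $m\leq4^k$ classes and gives a reduction $F\to F_{t,m}$. Under the induced morphism, each $Y_l$ is the preimage of a regular $Y_l'\subseteq G(F_{t,m})$.

Choose $P\ni\pp$ with $|W_P|=4t$, and let $Z$ be the half of $W_P$ where $\pp$ is true. By Lemmas \ref{Lantern}.1 and \ref{Morphisms}, there is a morphism $g$ from the frame of $\mathcal M_P$ to $G(F_{t,m})$ that pulls $X^+$ back to the value of $\pp$. Each $g^{-1}[Y_l']$ is the value in $\mathcal M_P$ of a formula in $\EL^*(P)$ of the sort required by the $l$-th letter:
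\begin{itemize}
\item For an unrestricted letter, take the disjunction of $t_A\wedge\Box I$ over the possibilities $(A,I)$ in the set. This works because $t_A\wedge\Box I$ is true exactly at the $(A,J)$ with $J\subseteq I$.
\item For a modal letter, the set is a union of states, so take a disjunction of formulas $s_C$.
\item For a letter ranging over some $\mathcal B_j$, take the original formula with all its variables replaced by $\pp$.
\end{itemize}
This gives a new instance of the same schema. Each of its sequents holds in $\mathcal M_P$ iff the corresponding old sequent holds in $\mathcal N$. So its premises hold in $\mathcal M_P$. By Theorem \ref{CompStar}, they are valid over $\mathbf C$ and hence derivable from the given schemas. Then its conclusion is derivable, hence valid over $\mathbf C$, and so it holds in $\mathcal M_P$. Thus the old conclusion holds in $\mathcal N$.
\end{proof}

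\section{Complexity}\label{Complexity}

Both of our reductions use the operators $\K_\beta$ as quantifiers. Given Boolean variables $\mathtt t_1,\dots,\mathtt t_k$, let
\[\gamma_j=\mathtt t_j\wedge\bigwedge_{l\neq j}\neg\mathtt t_l\quad(1\leq j\leq k),\qquad\gamma_0=\neg(\gamma_1\vee\dots\vee\gamma_k).\]
Call $c\wedge\gamma_j$ the \emph{$j$-th slice} of a state $c$. For $j\geq1$, put $\forall_j\mu=\K_{\neg\gamma_j}\mu$ and $\exists_j\mu=\neg\forall_j\neg\mu$. Suppose the $0$-th slice of $c$ is nonzero. Then by Lemma \ref{States}.5, $c\vDash\exists_j\mu$ iff $\mu$ becomes true when the $j$-th slice is replaced by some element below it, possibly $0$, and the other slices are kept fixed.

\subsection{Non-modal variables}

The class $\mathrm{AEXP}(\mathrm{poly})$ consists of the problems decided by alternating Turing machines in time $2^{n^{O(1)}}$ with polynomially many alternations. Second-order propositional logic has quantifiers over functions $\{0,1\}^r\to\{0,1\}$, for $r\geq0$. Deciding the truth of its sentences is $\mathrm{AEXP}(\mathrm{poly})$-complete under polynomial-time reductions, even for prenex sentences in which all arguments of functions are nullary variables (\citealt{Lohrey}; see \citealt[\S\S~2--3]{HKLV}).

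\begin{theorem}\label{AEXP}
Validity of $\EL^*$ sequents over epistemic frames is $\mathrm{AEXP}(\mathrm{poly})$-complete.
\end{theorem}

\begin{proof}
By Theorem \ref{CompStar}, it suffices to evaluate the sequent in $\mathcal M_P$. A possibility there takes $2^{|P|+1}$ bits to write down, and each connective requires at most one quantifier over possibilities. This gives the upper bound.

For the lower bound, take a sentence $\Phi$ as above, with no variable bound twice. Let $f_1,\dots,f_k$ list its variables together with extra nullary variables $y_1,\dots,y_m$, where $m$ is the largest arity in $\Phi$. Take further Boolean variables $\mathtt q_1,\dots,\mathtt q_m$. A state \emph{encodes}, as the value of an $r$-ary $f_j$, the function that is $1$ at $(b_1,\dots,b_r)$ iff the $j$-th slice overlaps the conjunction of literals giving $\mathtt q_1,\dots,\mathtt q_r$ those values.

Define a translation $\tau$ that commutes with the connectives and sends $\exists f_j$ to $\exists_j$. It sends a nullary $f_j$ to $\Diamond\gamma_j$, and $f_j(f_{i_1},\dots,f_{i_r})$ to
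\[\exists_j\Big(\Diamond\gamma_j\wedge\bigwedge_{l\leq r}\big((\Diamond\gamma_{i_l}\supset\Box(\gamma_j\supset\mathtt q_l))\wedge(\neg\Diamond\gamma_{i_l}\supset\Box(\gamma_j\supset\neg\mathtt q_l))\big)\Big).\]
Atomic formulas are then evaluated correctly for the encoded functions. So is the quantifier $\exists f_j$, provided that $f_j$ currently has the constant value $1$, since every function can then be obtained by shrinking the $j$-th slice.

Let $\lambda$ be the conjunction of $\Diamond\gamma_0$, of $\Diamond\gamma_j$ for each nullary $f_j$, and of $\tau(\forall y_1\dots\forall y_r\,f_j(y_1,\dots,y_r))$ for each $f_j$ of arity $r\geq1$. It says that the $0$-th slice is nonzero and every $f_j$ has the constant value $1$. It is true at the top state of $\mathcal M_P$. So $\lambda\vdash\tau(\Phi)$ is valid iff $\Phi$ is true, and this sequent is computable in polynomial time.
\end{proof}

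\subsection{Arbitrary propositions}

\begin{theorem}\label{Degrees}
Validity of $\EL^+$ sequents is
\begin{enumerate}
\item $\Sigma^0_1$-complete over all epistemic frames;
\item $\Pi^0_1$-complete over finite epistemic frames;
\item many-one equivalent to validity in full second-order logic over epistemic frames of powerset algebras.
\end{enumerate}
\end{theorem}

\begin{proof}
The upper bound in part 1 follows from Theorem \ref{CompPlus}, and that in part 2 from enumerating the finite models. For part 3, second-order logic can say that a Boolean algebra is complete and atomic, valuations are given by binary relations on it, and the truth clauses are first-order.

For the lower bounds, consider sentences with equality and binary relation symbols. For first-order sentences of this kind, validity is $\Sigma^0_1$-complete and validity in finite structures is $\Pi^0_1$-complete \citep{BGG}. Full second-order validity reduces to validity of monadic second-order sentences of this kind, by coding tuples with a pairing function (cf.~\citealt{Hintikka}).

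Let $\Phi$ be such a sentence, with no variable bound twice. Reserve slices $1$ and $2$, and give each variable its own slice among $3,\dots,k$, where $k\geq3$. We use a restricted quantifier $\exists^*_j$, with dual $\forall^*_j$.
\begin{itemize}
\item For parts 1 and 2, $\Phi$ is first-order and $\exists^*_j\mu=\exists_j(\Diamond\gamma_j\wedge\mu)$. This ranges over the nonzero elements below the $j$-th slice.
\item For part 3, $\exists^*_j\mu=\exists_j(\Diamond\gamma_j\wedge\forall_j(\Diamond\gamma_j\supset\mu))$. In an atomic algebra, this is true iff $\mu$ is true when the $j$-th slice is replaced by some atom below it.
\end{itemize}
For distinct $i,j\geq1$, and for each relation symbol $Q$, take separate variables $p_{ij}=p_{ji}$ and $p_Q$, and put
\[E_{ij}=@_{\gamma_0\vee\gamma_i\vee\gamma_j}\Box p_{ij},\qquad\widehat Q=@_{\gamma_0\vee\gamma_1\vee\gamma_2}\Box p_Q.\]
With the $0$-th slice fixed, these express relations between two slices, and by Lemma \ref{States} any such relations can be arranged. Let $\Delta$ be the conjunction of all the $\Diamond\gamma_j$ and, for distinct $i,j,l\geq1$, of
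\[\forall^*_i\exists^*_jE_{ij}\quad\text{and}\quad\forall^*_i\forall^*_j\forall^*_l\big((E_{ij}\wedge E_{jl})\supset E_{il}\big).\]
Let $\tau$ commute with the connectives, send $\exists x_i$ to $\exists^*_i$ and $\exists X_j$ to $\exists_j$, and translate atoms by
\[x_i=x_j\mapsto E_{ij}\ \ (\top\text{ if }i=j),\qquad X_j(x_i)\mapsto\exists^*_jE_{ij},\qquad Q(x_i,x_j)\mapsto\exists^*_1\exists^*_2(E_{i1}\wedge E_{j2}\wedge\widehat Q).\]

Suppose $c\vDash\Delta$. Let $D_j$ be the range of $\exists^*_j$ at $c$. The $E_{ij}$ define a graph on the disjoint union of the $D_j$, in which each vertex has a neighbor in every other part. We claim that connected vertices from different parts are adjacent. By the transitivity clause of $\Delta$, a shortest path between them alternates between two parts. A neighbor of its first vertex in a third part is then adjacent to every vertex on the path, by induction. So the endpoints are adjacent, again by transitivity.

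Form a structure $\mathfrak A_c$ whose elements are the connected components. Let $Q$ hold of two components if $\widehat Q$ holds of some representatives in $D_1$ and $D_2$. A member of $D_i$ represents its component. In part 3, a subset of the $j$-th slice represents the set of components of the atoms below it, and every set of components is represented. Using the claim for the atomic cases, induction shows that $\tau$ preserves truth under these representations. So $c\vDash\tau(\Phi)$ iff $\mathfrak A_c\vDash\Phi$. If the frame is finite, so is $\mathfrak A_c$.

Conversely, every structure with domain $D$ is isomorphic to some $\mathfrak A_c$. Take the powerset of $\{*\}\cup(D\times\{1,\dots,k\})$, let $\mathtt t_j$ denote the $j$-th copy of $D$, and let $c$ be the top. Choose an element from each nonempty subset of $D$. Let $E_{ij}$ hold of two subsets if their chosen elements are equal, and let $\widehat Q$ hold if these elements are related by $Q$. This frame is finite if $D$ is. So in each of the three cases, $\Delta\vdash\tau(\Phi)$ is valid iff $\Phi$ is valid in the corresponding sense.
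\end{proof}

\begin{corollary}
The $\EL^+$ logics of all, of finite, and of powerset epistemic frames are pairwise distinct. Only the first has an effective axiomatization.
\end{corollary}

Thus in Theorem \ref{CompPlus}, unlike Theorem \ref{CompStar}, arbitrary Boolean algebras cannot be replaced by sets of worlds.

\section{Comparisons}\label{Comparisons}

The model $\mathcal M_P$, the fact that it decides validity in $\EL^*(P)$, and the normal forms built from $t_A\wedge\Box I$ are due to HM (Appendices A.2 and A.3). What Theorem \ref{CompStar} adds is a derivation of all the valid sequents from a fixed finite list of schemas. Theorem \ref{AEXP} gives the exact complexity of the problem that they showed to be decidable.

Rules with a fresh variable, and the witnessing construction in Lemma \ref{Lindenbaum}, are familiar from \citealt{Gabbay}. By Lemma \ref{States}, $@_\delta$ acts like a public announcement of $\delta$, and $\K_\beta$ quantifies over announcements implied by $\beta$. Rule 25 is accordingly an analogue of the rule that \citet{DF} use for quantification over Boolean announcements. Rules 23 and 24 serve a different purpose, namely to recover the non-distributive lattice of propositions from its Boolean and modal parts.

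If we remove the least element from $[c\wedge\pp,c]$ in a finite frame, what remains, if nonempty, is a frame for Medvedev's logic. That logic is not finitely axiomatizable \citep{MSS}, and neither are its modal counterparts or those of the logic of infinite problems \citep{Shehtman}. Our posets come from this work, and Lemma \ref{Lantern}.2 adapts the counting argument of \citet{MSS} to arbitrary Boolean algebras. The strategy of splitting one element into more copies than $k$ generators can distinguish is standard in algebraic logic \citep{Andreka}. Medvedev's logic was recently shown to be undecidable by \citet{AK} and \citet{Pawlowski}, and the former also treat the logic of infinite problems. Undecidability over finite epistemic frames can be deduced from their results. Our direct proof of Theorem \ref{Degrees} is much easier than theirs, because several slices are available at once. The simulation of equality across slices is in the spirit of \citealt{Maddux}.

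Finally, quantification over subsets of a set of valuations is also the source of $\mathrm{AEXP}(\mathrm{poly})$-hardness in propositional team logic \citep{HKVV}. Theorem \ref{AEXP} shows that `might' and `and' can simulate such quantification, with no special connective for the purpose.

\section{Conclusion}\label{Conclusion}

For sentences built from non-modal atoms, the predictions of epistemic frames are captured by six principles beyond $\EO^+$. So anyone who accepts $\EO^+$ and doubts these frames must locate the trouble in one of 17--22. For principles about arbitrary propositions, the same six suffice once we add rules for naming elements of the underlying Boolean algebra, and no finite list of ordinary schemas can take the place of those rules.

Two questions remain. We have not determined whether 17--22 are independent over $\EO^+$. And although Theorem \ref{CompPlus} covers the sequents of $\EL$, their derivations may pass through Boolean variables, and the sequent (\ref{Jankov}) contains one. We do not know whether the $\EL$ fragment has a finite schematic axiomatization of its own. We do know that it is undecidable, as the appendix shows.

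\appendix
\section{Undecidability without Boolean variables}\label{Pure}

Without Boolean variables, we cannot stipulate a decomposition of states into slices. The following proof recovers enough of one to construct a grid.

\begin{theorem}
Validity of $\EL$ sequents is $\Sigma^0_1$-hard over any class of epistemic frames containing the frame of $\wp(\mathbb N)$. Over all epistemic frames, it is $\Sigma^0_1$-complete.
\end{theorem}

\begin{proof}
The upper bound follows from Theorem \ref{CompPlus}. For hardness, we use the fact that it is $\Pi^0_1$-complete whether a finite set $T$ of Wang tiles can tile $\mathbb N^2$ \citep{Berger}.

Take $q_0,\dots,q_4\in\mathsf{Prop}$ and let $g_j=q_j\wedge\bigwedge_{l\neq j}\neg q_l$, so that $g_j\vdash\neg g_l$ for $j\neq l$. For $j\leq3$, let $j'$ be the other member of the pair $\{0,1\}$ or $\{2,3\}$ containing $j$. Take distinct formulas of the form $\Box p$, with new variables $p$, to serve as $m_{j,j}$, as $m_{j,j'}$, and as a formula $\sigma$ for each tile $\sigma\in T$. Put
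\[M_j=m_{j,j}\wedge m_{j,j'},\qquad M_j^+=\Diamond(g_j\wedge m_{j,j})\wedge\Diamond(g_{j'}\wedge m_{j,j'}),\qquad\mathsf S_j\mu=\Diamond(\neg g_j\wedge\mu).\]
Let $\theta$ be the conjunction of the following, for all $j,l\leq3$ from different pairs and all $\sigma\in T$:
\begin{itemize}
\item[(a)] exactly one tile formula is true;
\item[(b)] $M_j\supset\neg\mathsf S_j\neg M^+_{j'}$;
\item[(c)] $M_j\supset\mathsf S_lM_j$;
\item[(d)] $(M_j\wedge M_l\wedge\sigma)\supset\mathsf S_j(M_{j'}\supset N_{j,\sigma})$.
\end{itemize}
Here $N_{j,\sigma}$ is the disjunction of the tiles that fit to the right of $\sigma$ if $j\leq1$, and above $\sigma$ if $j\geq2$. Let $\varphi_T=M_0^+\wedge M_2^+\wedge\Diamond(g_4\wedge\theta)$. We show that $\varphi_T$ is satisfiable in the frame of $\wp(\mathbb N)$ if $T$ tiles $\mathbb N^2$, and in no epistemic frame otherwise.

Suppose $T$ tiles $\mathbb N^2$. Take as worlds a point $*$ and four copies of $\mathbb N$. Interpret $q_j$ like a Boolean variable denoting the $j$-th copy, and $q_4$ like one denoting $\{*\}$. Let $X_j$ be the part of a state in the $j$-th copy. Say that the pair $(X_0,X_1)$, or the pair $(X_2,X_3)$, is at \emph{position} $n$ if it equals $([\lceil n/2\rceil,\infty),[\lfloor n/2\rfloor,\infty))$.

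For $l\in\{j,j'\}$, make $m_{j,l}$ true iff there is a position $n\equiv j\pmod2$ such that $X_l$ equals its coordinate at that position and $X_{l'}$ is included in its coordinate there. Then $M_j$ is true iff the pair containing $j$ is at a position $n\equiv j\pmod2$, and in that case $M_j^+$ is true as well. From such a position, the only position of the other parity that can be reached by shrinking $X_j$ is $n+1$. At states where the two pairs are at positions $n$ and $m$, make true the tile at $(n,m)$, and elsewhere one fixed tile. Then $\theta$ is true at every state containing $*$, and $\varphi_T$ is true at the top state.

Conversely, suppose $c\vDash\varphi_T$ in some model. Call $(b_0,\dots,b_4)$ a \emph{partition} of a state $d$ if $d=\bigvee_jb_j$ and $(b_j,d)\Vdash g_j$ for all $j$. The $b_j$ are then pairwise disjoint. Lemma \ref{States} gives two facts:
\begin{itemize}
\item[(i)] If $(b,d)\Vdash g_j$ and $d\vDash\mathsf S_j\mu$, then $\mu$ is true throughout $[d\wedge\neg b,d]$. Indeed, any $a$ with $(a,d)\Vdash\neg g_j$ is disjoint from $b$.
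\item[(ii)] If $(b_0,\dots,b_4)$ is a partition of $d$ and $d\vDash\neg\mathsf S_j\neg\mu$, then $\mu$ is true somewhere in $[d\wedge\neg b_j,d]$. Indeed, $(d\wedge\neg b_j,d)\Vdash\neg g_j$ by Lemma \ref{States}.1.
\end{itemize}
Choose witnesses $(a_0,c),\dots,(a_4,c)$ for the five diamonds in $\varphi_T$, with $(a_j,c)\Vdash g_j$. Then $\theta$ is true throughout $[a_4,c]$. The state $c_0=\bigvee_ja_j$ has the partition $(a_0,\dots,a_4)$ and makes $M_0\wedge M_2$ true.

Suppose $c_n\leq c_0$ has a partition $(b_0,b_1,a_2,a_3,a_4)$ and $c_n\vDash M_j$, where $j=n\bmod2$. By (b) and (ii), some $d\in[c_n\wedge\neg b_j,c_n]$ makes $M^+_{j'}$ true. Choose witnesses $(b_l',d)\Vdash g_l\wedge m_{j',l}$ for $l=0,1$, and let
\[c_{n+1}=(c_n\wedge\neg b_j)\vee b'_0\vee b'_1.\]
Then $c_{n+1}\in[b'_l,d]$ for $l=0,1$, so $c_{n+1}\vDash M_{j'}$. By Lemma \ref{States}.1, replacing $b_j$ by $b_j'$ and $b_{j'}$ by $b_{j'}\vee b'_{j'}$ gives a partition of $c_{n+1}$.

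We thus obtain $c_n=x_n\vee a_2\vee a_3\vee a_4$ for a decreasing sequence with $x_0=a_0\vee a_1$. Exchanging the two pairs gives states $a_0\vee a_1\vee y_m\vee a_4$ that make $M_{2+(m\bmod2)}$ true, for a decreasing sequence with $y_0=a_2\vee a_3$. Let $c_{n,m}=x_n\vee y_m\vee a_4$.

The element $b_j$ used at step $n$ satisfies $x_n\wedge\neg x_{n+1}\leq b_j\leq x_n$, and $(b_j,c_{n,m})\Vdash g_j$ for every $m$ by Lemma \ref{States}.1. So by (i), if $c_{n,m}\vDash\mathsf S_{n\bmod2}\,\mu$, then $c_{n+1,m}\vDash\mu$. Symmetrically, if $c_{n,m}\vDash\mathsf S_{2+(m\bmod2)}\,\mu$, then $c_{n,m+1}\vDash\mu$. By (c) and induction, $c_{n,m}\vDash M_{n\bmod2}\wedge M_{2+(m\bmod2)}$ for all $n$ and $m$. By (a) and (d), the tiles true at the states $c_{n,m}$ form a tiling of $\mathbb N^2$.
\end{proof}

\end{document}
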